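# Church–Rosser Languages Are Recognizable in Polynomial Time and Almost Log-Squared Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church–Rosser languages can be recognized in linear time (Book 1982) and, by a different algorithm, in space $O(\log^2 n)$ (Dahlhaus and Warmuth 1986). We show that polynomial time and space $O(\log^{2+\varepsilon} n)$ can be achieved simultaneously, for every $\varepsilon>0$. The same holds for the word problem of every finite confluent length-reducing string-rewriting system. Up to the $\varepsilon$, this extends Cook's theorem on deterministic context-free languages (1979) to all deterministic growing context-sensitive languages. In particular, none of these problems is LOGCFL-complete, or even NL-hard, unless NL ⊆ SC.

We also show that Yamakami's hierarchy of storage automata collapses to LOGDCFL, and we characterize LOGDCFL and SC by the treewidth of deterministic computations.

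## 1. Introduction

Church–Rosser languages were introduced by McNaughton, Narendran, and Otto [MNO88]. Membership in such a language is decided by shortening the input with a finite confluent set of rewriting rules until no rule applies. The class contains all deterministic context-free languages, as well as languages such as $\{a^{2^i}\mid i\ge 0\}$ that are not context-free. It is exactly the deterministic version of the growing context-sensitive languages [BO98, NO05].

Two upper bounds for recognition are classical. Rewriting can be carried out in linear time, using linear space [Boo82]. On the other hand, growing context-sensitive languages belong to LOGCFL [DW86], which gives space $O(\log^2 n)$ but time $n^{O(\log n)}$. The known lower bound is the LOGDCFL-hardness inherited from the deterministic context-free languages. Further work on the complexity of such rewriting problems can be found in [Loh00, BHNO03].

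The gap between LOGDCFL and LOGCFL matters when time and space are to be small together. Cook [Coo79] proved that LOGDCFL lies in SC, the class of problems solvable simultaneously in polynomial time and polylogarithmic space (see also [BCMV83]). For LOGCFL no such result is known, and it would imply NL ⊆ SC. To our knowledge, it has remained open whether the Church–Rosser languages lie in SC, and whether one of them is LOGCFL-complete.

The closest earlier result is due to Yamakami [Yam22]. He studied deterministic automata whose storage cells are erased for good after $k$ visits, extending the limited automata of Hibbard [Hib67]. For constant $k$ he obtained polynomial time and space $O(\log^k n)$, and he asked whether this bound can be lowered. It is too weak for rewriting, where the number of visits in our simulation is logarithmic.

We show that every Church–Rosser language is in SC, with space $O(\log^{2+\varepsilon}n)$. The proof has two parts. First, length-reducing rewriting can be performed on a linked list in which every cell is visited $O(\log n)$ times. Second, a computation on such a list can be simulated recursively, with a cost per level that is linear in the number of visits.

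For a constant number of visits the simulation stays within LOGDCFL. This replaces Yamakami's exponent $k$ by $2$ and collapses his hierarchy.

We then drop the list structure. For a deterministic machine with any number of pushdown stores, consider the graph that links each step to the next step and each push to its pop. Small treewidth of this graph suffices for a simulation in polynomial time and small space. Earlier algorithms of this kind, such as the reachability algorithms in [JS09, JT19], receive a graph together with a tree decomposition. Here even the graph has to be discovered during the simulation. Williams [Wil25] handles unknown computation graphs by enumerating them, which polynomial time does not allow.

Section 2 provides the definitions. Section 3 proves the results on Church–Rosser languages. Section 4 treats limited automata, storage automata, and computations of small treewidth. Section 5 summarizes the bounds and states what remains open.

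## 2. Preliminaries

### 2.1. String Rewriting

A *rewriting system* $R$ is a finite set of rules $u\to v$ over an alphabet $\Gamma$. A rewriting step replaces one occurrence of $u$ by $v$. The system is *length-reducing* if $|u|>|v|$ for all rules. It is *confluent* if any two descendants of a word have a common descendant. If $R$ has both properties, every word has a unique irreducible descendant, its *normal form*. The *word problem* then asks whether two given words have the same normal form.

A language $L\subseteq\Sigma^*$ is a *Church–Rosser language* if there are a confluent length-reducing system over some $\Gamma\supsetneq\Sigma$, irreducible words $t_1,t_2\in(\Gamma\setminus\Sigma)^*$, and an irreducible letter $Y\in\Gamma\setminus\Sigma$ such that $x\in L$ iff $t_1xt_2$ has normal form $Y$.

### 2.2. List Machines

On an input $x$ of length $n$, a *list machine* has cells $1,\dots,m$, where $m\le n^{O(1)}$. A cell is either *live* or *deleted*, and initially all cells are live. States and cell contents are strings of $\sigma=O(\log n)$ bits. Every state has a *direction*, left or right. The head stands in a gap of the list of live cells, initially at the left end.

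In a *move*, the head passes over the nearest live cell in the direction of the current state. We say that it *visits* this cell. A transition function maps the state and the content of the cell to a new state, and either gives the cell a new content or deletes it. If there is no cell to visit, the machine halts. Its *result* consists of the final state and the contents of the remaining cells, in order.

We require that $m$, the initial state and contents, the directions, and the transition function be computable in logarithmic space with access to $x$. The machine is *$k$-bounded* if it visits no cell more than $k=k(n)$ times.

### 2.3. Complexity Theory

We write $\mathrm{DTISP}(\mathrm{poly},s)$ for the problems solvable by one deterministic machine in polynomial time and space $O(s)$. Thus $\mathrm{SC}^i=\mathrm{DTISP}(\mathrm{poly},\log^i n)$ and $\mathrm{SC}=\bigcup_i\mathrm{SC}^i$. Explicit time exponents assume random access to the input. All reductions are logspace many-one reductions.

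LOGCFL and LOGDCFL consist of the problems reducible to context-free and to deterministic context-free languages, respectively. We use two facts.

- LOGDCFL is the class accepted in polynomial time by deterministic logspace machines with one additional pushdown store [Sud78].
- $\mathrm{LOGDCFL}\subseteq\mathrm{SC}^2$ [Coo79].

Our algorithms are recursive programs in which each call takes polynomial time outside its subcalls. Suppose that such a program has depth $h$, uses $S$ bits per call, and makes polynomially many calls in total. Then it runs in polynomial time and space $O(hS)$. If $S=O(\log n)$, the suspended calls can be kept on a pushdown store, so the program decides a language in LOGDCFL.

## 3. Recognizing Church–Rosser Languages

Our main result concerns the computation of irreducible descendants and does not need confluence.

**Theorem 3.1.** *Let $R$ be a length-reducing system and let $\varepsilon>0$ be rational. An irreducible descendant of a word of length $n$ can be computed simultaneously in time $n^{1+1/\varepsilon+o(1)}$ and space $O(\log^{2+\varepsilon}n)$.*

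Large values of $\varepsilon$ are allowed. They give polylogarithmic space with a time exponent arbitrarily close to $1$.

For a confluent system the computed word is the normal form. Two normal forms can be compared by running the two computations side by side. This gives the following consequence.

**Theorem 3.2.** *Every Church–Rosser language, and the word problem of every confluent length-reducing system, is in $\mathrm{DTISP}(\mathrm{poly},\log^{2+\varepsilon}n)$ for all $\varepsilon>0$.*

The next two subsections prove Theorem 3.1. The third discusses hardness.

### 3.1. Rewriting with Few Visits

A direct implementation of rewriting may visit one cell linearly often. We avoid this by always deleting the cells that have been used most. The potential in the following proof is a variant of the weight argument that Dahlhaus and Warmuth [DW86] apply to derivation graphs.

**Proposition 3.3.** *For every length-reducing system $R$, an irreducible descendant of the input is computed by an $O(\log n)$-bounded list machine with $m=n+O(1)$ and $\sigma=O(\log\log n)$.*

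*Proof.* Let $\ell\ge 1$ bound the lengths of the left-hand sides. The list initially spells $\#^\ell x$, where $\#$ is a new letter that is omitted from the output. Besides its letter, each cell stores an *age*, initially $0$.

The machine alternates between scans and rounds. In a *scan* it moves right and remembers the last $\ell$ letters passed during this scan. As soon as these end with the left-hand side of a rule $u\to v$, it starts a *round*. The *window* of the round consists of the cells of this occurrence of $u$ and the $\ell$ live cells before them. These exist because of the prefix $\#^\ell$. The round makes three passes.

1. Move left over the window, collecting its word $zu$ and its ages.
2. Move right. Delete the $|u|-|v|$ oldest cells of the window, write $zv$ on the others, and increase their ages by one.
3. Move left over the remaining cells of the window.

Then a new scan begins. All ties are broken in a fixed way. Each round performs one rewriting step.

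We claim that at the start of a scan no occurrence of a left-hand side begins to the left of the head. This holds initially. If it holds for a scan, then the occurrence of $u$ found by that scan has the leftmost end among all occurrences. After the round, an occurrence that begins before $z$ would end in or before $z$, since $|z|=\ell$. It would thus have been present before the round, with an earlier end than $u$. This proves the claim. Consequently the word is irreducible when a scan runs off the right end.

To bound the visits, put $\gamma=2\ell/(2\ell-1)$ and
$$\Phi=\sum_{c\text{ live}}\gamma^{\operatorname{age}(c)}.$$
A window has at most $2\ell$ cells, so its oldest cell carries at least a fraction $1/(2\ell)$ of its contribution to $\Phi$. This cell is deleted, and the contributions of the surviving cells are multiplied by $\gamma$. Hence $\Phi$ never increases. As $\Phi=m$ initially, all ages are at most $\log_\gamma m$. A cell therefore belongs to at most $1+\log_\gamma m$ windows.

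A cell is visited at most three times per window that contains it. A scan that visits the cell leaves it to the left of the head, and only a round whose window contains it can bring it back to the right. So the cell is visited at most $1+4(1+\log_\gamma m)$ times. Finally, a state holds a constant number of letters and ages. ∎

### 3.2. Upper Bounds

We represent an interval of the list by the crossing sequences [Hen65] at its outermost live cells. Everything between these cells is recomputed when it is needed.

**Proposition 3.4.** *Let $M$ be a $k$-bounded list machine and let $r=r(n)\ge2$ be logspace computable. The result of $M$ is computed by a recursive program with levels $0,\dots,\lceil\log_r m\rceil$, in which every call uses $O(r(k\sigma+\log n))$ bits and makes at most $7rk$ subcalls.*

*Proof.* Fix the run of $M$. Time $t$ is the moment after $t$ moves. An *interval* is an interval of cell numbers, and its length counts deleted cells as well. We need three notions.

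- An interval *rests* at time $t$ unless moves $t$ and $t+1$ both visit it.
- The *name* of an interval at time $t$ is empty if the interval has no live cell. Otherwise it is $(a,b,\lambda,\rho)$, where $a$ and $b$ are its first and last live cells. The list $\lambda$ contains the states in which the rightward visits to $a$ so far began. The list $\rho$ contains those of the leftward visits to $b$.
- Intervals $K_1<\dots<K_s$ form a *row* if no live cell lies between two consecutive ones.

A name has $O(k\sigma+\log n)$ bits. The following facts will be used.

(a) Subintervals of a resting interval rest. Moreover, its live cells all lie on one side of the head. Indeed, if the head is between live cells $a<b$, then both the last move and the next move visit $[a,b]$.

(b) If an interval is cut into consecutive blocks, then its name is determined by theirs. Take $a,\lambda$ from the first nonempty name and $b,\rho$ from the last.

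(c) Suppose that move $t$ visits a row, and that afterwards the row has a live cell $c$ in the direction of the state. Then move $t+1$ also visits the row. Indeed, it visits a live cell in the closed interval spanned by $c$ and the cell of move $t$.

*Specification.* The main procedure is $\mathrm{Advance}_h(I,J)$. Here $I,J$ is a row of two intervals of length at most $r^h$, one of which may be empty. The procedure is called for a time $t$ at which

- both intervals rest,
- the live cells of $I$ are to the left of the head and those of $J$ to the right, and
- move $t+1$ visits $I\cup J$.

It receives the state and the two names at time $t$. It returns the state and the two names at the first time $t'>t$ at which $M$ halts or is about to visit a cell outside $I\cup J$. By (c), at time $t'$ no live cell of $I\cup J$ lies in the direction of the state. So the returned state tells us on which side the head has left.

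*Level 0.* The visits to a live cell alternate in direction, beginning with a rightward one. The name of a single cell therefore lists the states of all its visits, and its content can be recomputed from its initial content. We do so for $I$ and $J$, and simulate the next at most $2k$ moves directly.

For $h\ge1$ we use two subroutines, both of which call $\mathrm{Advance}_{h-1}$.

*Walk.* This subroutine receives a row of $s$ resting blocks of length at most $r^{h-1}$, their names, the state $q$, and the position of the head among the blocks. The next move must visit the row. The subroutine follows $M$ until it stops visiting the row.

```
loop
    I := nearest block with a live cell to the left of the head  (or ∅)
    J := nearest block with a live cell to the right of the head (or ∅)
    if the one in the direction of q is ∅ then return
    update q and the names of I and J by Advance_{h-1}(I, J)
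    place the head beyond I and J in the direction of q
```

We check the preconditions of the calls. The blocks $I,J$ form a row. The next move visits $I\cup J$, by assumption in the first iteration and by (c) in later ones. After a call all blocks rest again, because the next move avoids $I$ and $J$ and the last move avoided all other blocks.

Say that a call *sweeps* a block if the block has live cells when the call begins and all of them are visited during the call. If a call ends with $q$ pointing left, then either it sweeps $I$, or $I=\emptyset$ and the walk ends. The case of a state pointing right is symmetric. A block can be swept by at most $k$ calls covering disjoint periods of time, since a cell that is live at the start of the last such call is visited in all of them. Hence
$$p\text{ walks on the same }s\text{ blocks, at disjoint times, make at most }sk+p\text{ calls.}\tag{1}$$

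*Split.* This subroutine receives an interval $I$ of length at most $r^h$ that rests at time $t$, together with its name. It cuts $I$ into at most $r$ blocks of length at most $r^{h-1}$ and returns their names at time $t$.

An empty name needs no work, so let the name be $(a,b,\lambda,\rho)$. Intersecting the blocks with $[a,b]$ does not change their names at time $t$. We give the intersected blocks their names at time $0$ and replay the history of $[a,b]$. Below, $(a,b,\lambda',\rho')$ is the current name of $[a,b]$, obtained by (b).

```
side := left
while (λ', ρ') ≠ (λ, ρ) do
    if side = left then q := the first entry of λ after λ'
                   else q := the first entry of ρ after ρ'
    run Walk on the blocks, starting on that side in state q
    side := the direction of the returned state
```

To verify this, group the moves up to time $t$ that visit $[a,b]$ into maximal stretches of consecutive moves. Each stretch is complete by time $t$, because $[a,b]$ rests at time $t$. At the start of a stretch all blocks rest. Between stretches their names do not change.

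The cells $a$ and $b$ are live throughout, so the head cannot change sides between stretches. Each stretch thus begins with a rightward visit to $a$ or a leftward visit to $b$, according to the side on which the head was left. Its first state is the next entry of $\lambda$ or $\rho$, respectively. By induction, the iterations of the loop simulate the stretches one by one. Every stretch lengthens $\lambda'$ or $\rho'$, so the loop ends exactly after the last one.

There are at most $|\lambda|+|\rho|\le2k$ stretches. By (1), Split makes at most $rk+2k$ calls.

*Level $h$.* The procedure $\mathrm{Advance}_h(I,J)$ applies Split to $I$ and to $J$. It runs Walk on the resulting at most $2r$ blocks, which rest by (a). It then recovers the names of $I$ and $J$ by (b). The number of subcalls is at most
$$2(rk+2k)+(2rk+1)\le7rk,$$
and $O(r)$ names are stored at any moment.

*The result.* We may assume that $M$ makes at least one move. Let $h=\lceil\log_r m\rceil$. The call $\mathrm{Advance}_h(\emptyset,[1,m])$ at time $0$ returns the final state and the final name of $[1,m]$. To print the remaining cells, we apply Split and treat the blocks recursively from left to right. Single cells are recomputed as at level $0$. A printing call makes at most $rk+2k+r\le7rk$ subcalls. ∎

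The total number of calls in Proposition 3.4 is
$$O\big((7rk)^{\lceil\log_r m\rceil}\big)=O\big(rk\cdot m^{1+\log(7k)/\log r}\big).\tag{2}$$

*Proof of Theorem 3.1.* Apply Proposition 3.4 to the machine of Proposition 3.3, with $r=\max\{2,\lceil\log^\varepsilon n\rceil\}$. Since $k=O(\log n)$, the bound (2) is at most $n^{1+1/\varepsilon+o(1)}$. Each call takes polylogarithmic time outside its subcalls. A call uses $O(\log^{1+\varepsilon}n\cdot\log\log n)$ bits, and the depth is $O(\log n/\log\log n)$. The total space is $O(\log^{2+\varepsilon}n)$. ∎

### 3.3. Lower Bounds

Every deterministic context-free language is Church–Rosser [MNO88], and some are LOGDCFL-complete [Sud78]. An exponent below $2$ in Theorem 3.2 would therefore improve Cook's theorem itself.

Without confluence, length-reducing systems describe all context-free languages, and hence LOGCFL-complete ones. Theorem 3.2 is evidence that confluence removes this hardness. The classes $\mathrm{DTISP}(\mathrm{poly},\log^{2+\varepsilon}n)$ are closed under logspace reductions, so we obtain the following.

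**Corollary 3.5.** *Let $\mathcal C$ be NL or LOGCFL. If some Church–Rosser language, or the word problem of some confluent length-reducing system, is $\mathcal C$-hard, then $\mathcal C\subseteq\mathrm{DTISP}(\mathrm{poly},\log^{2+\varepsilon}n)$ for every $\varepsilon>0$.*

## 4. Extensions to Other Kinds of Storage

### 4.1. Limited Automata and Storage Automata

A deterministic *$k$-limited automaton* [Hib67] is a one-tape machine that works on its endmarked input and may rewrite a cell only during the first $k$ visits to it. Afterwards the cell is *frozen*.

An *auxiliary depth-$k$ storage automaton* [Yam22] is deterministic and has a read-only input, a logarithmic work tape, and an initially blank storage tape. After at most $k$ visits, a storage cell is frozen and holds a fixed symbol. An uninterrupted stay counts as one visit. We place no restriction on what the automaton does while it reads frozen cells.

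Yamakami's class $\mathrm{LOG}k\mathrm{SDA}$ is the logspace closure of the languages of his one-way depth-$k$ storage automata. He shows that its members are accepted by auxiliary depth-$k$ storage automata in polynomial time, and that it contains LOGDCFL for $k\ge2$.

**Theorem 4.1.** *Let $k$ be constant. Every language accepted by a deterministic $k$-limited automaton, or in polynomial time by an auxiliary depth-$k$ storage automaton, is in LOGDCFL. In particular, $\mathrm{LOG}k\mathrm{SDA}=\mathrm{LOGDCFL}\subseteq\mathrm{SC}^2$ for all $k\ge2$.*

*Proof.* We delete frozen cells and keep summaries in their place, as in Rubtsov's linear-time simulation of limited automata [Rub23]. Only polynomially many tape cells are reachable. Each gap between live cells stands for a stretch of frozen cells, possibly empty, and the endmarkers belong to the outer gaps.

For a limited automaton, the summary of a gap is the finite table that says how the head leaves it, halts in it, or loops in it, for each way of entering [She59]. For a storage automaton, the summary consists of the length of the gap and a flag for the endmarker. In both cases, logarithmic space suffices to follow the automaton through a gap and to merge two gaps across a newly frozen cell.

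The state of the list machine holds the summary of the current gap and the state of the automaton, together with its input position and work tape if present. Each live cell holds its symbol, its number of visits, and the summary of the adjacent gap that faces away from the head.

Passing over a cell gives access to both adjacent summaries. So one visit of the automaton is simulated by one move, followed by a second move if the automaton turns back and the cell stays live. When the automaton halts, or loops inside a gap, the list machine records the outcome and runs off to the right.

This list machine is $(2k+1)$-bounded. With $r=2$, Proposition 3.4 and (2) give polynomially many calls of $O(\log n)$ bits each. Hence the language is in LOGDCFL. ∎

### 4.2. Computations of Small Treewidth

A *multi-pushdown machine* is a deterministic polynomial-time machine with a read-only input, a logarithmic work tape, and a fixed number of pushdown stores. Each step pushes or pops at most one symbol, and a symbol is read only by popping it. Two pushdown stores simulate a tape, so these machines accept all of P.

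The *computation graph* $G$ on a given input has the steps $1,\dots,T$ as its vertices. It has the edges $(t-1,t)$, and an edge $(s,t)$ whenever step $t$ pops the symbol pushed at step $s$. Its degree is at most $3$. Madhusudan and Parlato [MP11] use the treewidth of these graphs to decide emptiness problems.

**Theorem 4.2.** *Let $w=w(n)\ge2$ be logspace computable. If the computation graphs of a multi-pushdown machine have treewidth at most $w$, then its language is in $\mathrm{DTISP}(\mathrm{poly},w^{O(1)}\log^2n)$. The machines of bounded treewidth accept exactly LOGDCFL, and those of polylogarithmic treewidth accept exactly SC.*

Put $K=6(w+1)$. Treewidth enters the proof only through the following standard use of closure under least common ancestors (cf. [FLMS12]).

**Lemma 4.3.** *Let $H$ have degree at most $3$ and treewidth at most $w$, and let $B\subseteq V(H)$. There is a set $X\supseteq B$ with $|X|\le2(w+1)|B|$ such that at most $K$ edges leave each component of $H-X$.*

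*Proof.* Root a tree decomposition of width at most $w$. For every vertex of $B$, mark a node whose bag contains it. Close the marked set under least common ancestors. At most $2|B|$ nodes are then marked, and each component of the unmarked part of the tree is adjacent to at most two of them.

Let $X$ be the union of the marked bags. The bags that meet a component of $H-X$ lie in one component of the unmarked part. So its neighbours lie in at most two marked bags. There are at most $2(w+1)$ such vertices, each of degree at most $3$. ∎

*Proof of Theorem 4.2.* By adding idle steps we may assume that $T$ is known, and we may assume that $w\le T$.

The *label* $c_t$ of step $t$ contains the state, the head positions, and the work tape after that step. It also contains, for every store, the time at which its top symbol was pushed. If step $t$ pushes, then $c_t$ further contains the pushed symbol and the time at which the symbol below it was pushed. Labels have $O(\log n)$ bits. From $c_{t-1}$ we can tell whether $t$ has a second incoming edge $(s,t)$ and find $s$. From the labels of its predecessors we can compute $c_t$. We add an edge $(0,1)$, where $c_0$ is the initial configuration, and give each edge $(s,t)$ the label $c_s$.

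*Pieces and constraints.* A *piece* $(U,Z)$ consists of a union $U$ of at most $K$ intervals of steps and a list $Z$ of at most $K$ correctly labelled edges that enter $U$ from outside. A step of $U$ is *supported* if each of its incoming edges starts in $U$ or belongs to $Z$. The *core* consists of the steps of $U$ before the first unsupported one. The piece is *complete* if its core is $U$.

A *constraint* on a set $U$ of steps is a map $\chi\colon U\to\{0,1,*,-\}$. Its *breakpoints* are the steps $t$ with $t-1,t\in U$ and $\chi(t-1)\ne\chi(t)$. Let $V=U\setminus\chi^{-1}(-)$. A set $W$ is *admissible* if
$$\chi^{-1}(1)\subseteq W\subseteq\chi^{-1}(\{1,*\}).$$
Its *cut edges* are the edges between $W$ and $V\setminus W$, and its *cost* is their number. The cost is submodular, so there is a unique largest admissible set of minimum cost. We call it the *solution* of $\chi$.

We define two mutually recursive procedures. The parameter $\tau=w^{O(1)}$ is fixed later.

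- $\mathrm{Run}(U,Z)$ returns the last step of the core and, on request, the label of a given step of the core.
- $\mathrm{Cut}(U,Z,\chi)$ receives a complete piece and a constraint with at most $\tau$ breakpoints. It returns the minimum cost. If this is at most $K$, it also returns the solution and its cut edges.

A returned solution consists of at most $2K+\tau$ intervals. Indeed, each of its maximal intervals starts at the start of an interval of $U$, at a breakpoint, or at the end of a cut edge.

The whole computation is the complete piece $([1,T],\{(0,1)\})$, so one call of Run decides acceptance.

*Covering the core.* Both procedures first cover the core by smaller complete pieces. Let $r=K^2$. The set $B$ of *pins* consists of

- the ends in $U$ of the edges of $Z$,
- every $\lceil|U|/r\rceil$-th step of $U$, and
- in a call of Cut, every $\lceil\tau/r\rceil$-th breakpoint of $\chi$.

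Thus $|B|\le3r$. An interval inside $U\setminus B$ has at most $|U|/r$ steps and at most $\tau/r$ breakpoints. Hence
$$\text{a union of at most }K\text{ intervals inside }U\setminus B\text{ has at most }|U|/K\text{ steps and at most }\tau/K\text{ breakpoints.}\tag{3}$$

The algorithm below maintains an initial part $D$ of the core, the labels of the pins in $D$, and complete pieces $(Y_i,Z_i)$ whose union is $D\setminus B$. Any label in $D$ is therefore available at the price of at most one subcall of Run.

Let $\psi_{s,t}$ be the constraint on $D$ that is $1$ on $[s,t]$, $0$ on $B\cap D$, and $*$ elsewhere. Let $\mu(s,t)$ be its minimum cost. We explain afterwards how these constraints are solved.

```
D := ∅;  j := 0;  s := undefined
while D ≠ U do
    t := the first step of U \ D
    if t is not supported then stop
    find the incoming edges of t, compute c_t, and add t to D
    if t ∈ B then
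        store c_t and the incoming edges of t;  s := undefined
    else
        if s is undefined or μ(s,t) > K then s := t
        Y := the solution of ψ_{s,t};  j := j + 1
        Z_j := the edges entering Y, with their labels
        e  := the largest step with [t,e] ⊆ U \ B
        t' := the step returned by Run(Y ∪ [t,e], Z_j)
        Y_j := Y ∪ [t,t'];  D := D ∪ [t,t']
        store Y_j, Z_j, and the cut edges of Y
```

Since $t$ is the last step of $D$, we have $\mu(t,t)\le2$. So $Y$ always has at most $K$ cut edges. The steps of $Y$ are supported and are not pins, hence all their incoming edges start in $D$. Every edge entering $Y$ is therefore a cut edge, and every maximal interval of $Y$ is entered by such an edge.

It follows that $(Y\cup[t,e],Z_j)$ is a piece whose core contains $Y$, and that $(Y_j,Z_j)$ is complete. Both satisfy (3). The steps $t+1,\dots,t'$ receive all their edges from $Y_j$. At the end of the iteration, the edges between $Y_j$ and $D\setminus Y_j$ are thus exactly the stored cut edges.

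*Claim 1. The algorithm creates $O(w^4)$ pieces.*

A *stage* is a maximal sequence of iterations that create pieces with the same value of $s$. We first show that the minimum cost strictly increases within a stage. This is the familiar argument about furthest minimum cuts (cf. [Mar06]).

Let one iteration have cost $\mu$ and solution $Y$, computed in the set $D_0$. If the next iteration belongs to the same stage, it treats the step $t'+1\le e$. This step was not supported in the smaller piece, so it has an incoming edge from some $u\in D_0\setminus Y$.

Let $W$ be admissible for the new constraint. Then $W\cap D_0$ is admissible for the old one and has cost at least $\mu$ in $D_0$. If this cost is exactly $\mu$, then $W\cap D_0\subseteq Y$. In that case $u\notin W$, and $(u,t'+1)$ is an additional cut edge. So $W$ has cost at least $\mu+1$, and a stage has at most $K+1$ iterations.

Now apply Lemma 4.3 to $H=G[U]$ and $B$. If $[s,t]$ avoids $X$, it lies in one component $C$ of $H-X$. Then $C\cap D$ is admissible for $\psi_{s,t}$ and has cost at most $K$. Hence, whenever a stage ends because $\mu(s,t)>K$, the interval $[s,t]$ meets $X$. Such intervals overlap only in their endpoints, so this happens at most $2|X|$ times.

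Every other stage ends at a pin or at the end of the loop. There are thus at most $2|X|+|B|+1=O(w^3)$ stages, and Claim 1 follows.

*Solving constraints on $D$.* Define disjoint *parts*
$$P_i=Y_i\setminus(Y_{i+1}\cup\dots\cup Y_j).$$
A step of $D$ outside all parts is *loose*. The loose steps are the pins in $D$ and possibly the current step $t$. A *cross edge* is an edge of $G[D]$ that does not lie inside one part. The *terminals* are the loose steps and the ends of the cross edges.

*Claim 2. All cross edges are known to the algorithm, and there are at most $\theta=O(w^5)$ terminals.*

Let $(u,v)$ be a cross edge with $u<v$. If $v$ is loose, its incoming edges are known. Otherwise, let $i$ be the largest index such that $Y_i$ contains $u$ or $v$. Then $v$ belonged to $D$ when $Y_i$ was completed, and so did the earlier step $u$. They are not both in $Y_i$, since they would then both be in $P_i$. Hence $(u,v)$ is one of the at most $K$ cut edges stored with $Y_i$. The bound now follows from Claim 1.

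The bound $\theta$ does not depend on $\tau$, and we set $\tau=4\theta$.

We have to solve the constraints $\psi_{s,t}$ during the loop. In a call of Cut, we also have to solve $\chi$ after the loop, when $D=U$. Let $\psi$ be any of these, and let $F$ be the set of terminals on which $\psi$ is $*$. For $A\subseteq F$, obtain $\psi_A$ from $\psi$ by setting $A$ to $1$ and $F\setminus A$ to $0$. Let $g(A)$ be the minimum cost of $\psi_A$.

Once the terminals are fixed, the parts are independent. Let $\psi_{A,i}$ be the constraint on $Y_i$ that equals $\psi_A$ on $P_i$ and is $-$ elsewhere. Then $g(A)$ is the number of cross edges cut by $\psi_A$ plus the sum of the costs returned by the calls $\mathrm{Cut}(Y_i,Z_i,\psi_{A,i})$.

These calls are legal. If $t-1,t\in Y_i$ and neither is a terminal, then the two steps lie in the same part. In that case $t$ is a breakpoint of $\psi_{A,i}$ only if it is one of $\psi$. Inside $Y_i$, the constraint $\psi_{s,t}$ has at most one breakpoint, and $\chi$ has at most $\tau/K$ by (3). So $\psi_{A,i}$ has at most $2\theta+\max\{1,\tau/K\}\le\tau$ breakpoints.

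The function $g$ is submodular. If $W$ and $W'$ attain $g(A)$ and $g(A')$, then $W\cup W'$ and $W\cap W'$ are admissible for $\psi_{A\cup A'}$ and $\psi_{A\cap A'}$. The largest minimizer $A^*$ of $g$ is the unique minimizer of the submodular function
$$A\mapsto(\theta+1)\big(g(A)-g(\emptyset)\big)-|A|.$$
Its values have absolute value $O(\theta^2)$, because the degree bound gives $|g(A)-g(\emptyset)|\le3\theta$.

An integer-valued submodular function given by an oracle can be minimized deterministically in time polynomial in the size of the ground set and the length of the values [Sch00]. So we find $A^*$ with $w^{O(1)}$ evaluations of $g$ and $w^{O(1)}$ additional time and space.

The solution of $\psi$ meets $F$ exactly in $A^*$. It is therefore the union of the loose steps on which $\psi_{A^*}$ is $1$ and the solutions of the constraints $\psi_{A^*,i}$. If $g(A^*)\le K$, all these solutions and their cut edges are returned by the subcalls. This completes the description of Run and Cut.

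*Resources.* A call uses $w^{O(1)}\log n$ bits and makes $K^{O(1)}$ subcalls. By (3), these concern pieces with at most $|U|/K$ steps. If $|U|\le r$, every step is a pin and there are no subcalls. So the depth is at most $1+\log_KT$, and the total number of calls is
$$K^{O(1+\log_KT)}=(KT)^{O(1)}.$$
This proves the first assertion. It also gives membership in SC for polylogarithmic $w$, and membership in LOGDCFL for constant $w$.

For the converse inclusions, a machine with one pushdown store has outerplanar computation graphs, and these have treewidth at most $2$. A polynomial-time machine with space $S$ can keep its work tape on two pushdown stores. Only $O(S)$ edges then span any moment of time, so its computation graphs have pathwidth $O(S)$. ∎

## 5. Conclusion

We have placed the Church–Rosser languages and the word problems of confluent length-reducing systems in SC (Theorem 3.2). Unless NL ⊆ SC, none of them is complete for LOGCFL (Corollary 3.5). The following table compares our results with the earlier bounds.

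| Problems or machines | Earlier bound | This paper |
|---|---|---|
| Church–Rosser languages | linear time; separately, LOGCFL | $\mathrm{DTISP}(\mathrm{poly},\log^{2+\varepsilon}n)$ |
| $\mathrm{LOG}k\mathrm{SDA}$, $k\ge2$ | $\mathrm{SC}^k$ | equals LOGDCFL |
| Computations of bounded treewidth | – | exactly LOGDCFL |
| Computations of polylogarithmic treewidth | – | exactly SC |

We do not know whether the $\varepsilon$ in Theorem 3.2 can be removed, or whether every Church–Rosser language is in LOGDCFL. With a constant number of blocks per level, Proposition 3.4 only gives time $n^{O(\log\log n)}$, since the head may cross a block logarithmically often. We have also made no attempt to optimize the power of $w$ in Theorem 4.2. It would be interesting to know whether an almost linear dependence on $w$ is possible in polynomial time.
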